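\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathscr A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\begin{document}
\title[Noncompact CR automorphism groups]
{Compact CR manifolds with noncompact automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the standard sphere is the only compact,
connected, strictly pseudoconvex CR manifold with noncompact automorphism
group.  This is due to Lee and Kamishima when the identity component is
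noncompact, and to Schoen in general.  The proof rests on two observations
about the Cartan connection: at a critical point of its conformal factor an
automorphism is a pure dilation, and the development of a generic path
misses the repelling point of that dilation.  Flatness and simple
connectivity then follow together.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give a simple proof of the following theorem.

\begin{bigtheorem}\label{thma}
Suppose that a compact, connected, strictly pseudoconvex CR manifold $M$ of
dimension $2n+1\ge3$ is not CR equivalent to the standard sphere
$S^{2n+1}$.  Then its CR automorphism group $\A(M)$ is compact.  In
particular, so is the identity component $\A_0(M)$.
\end{bigtheorem}

The assertion about $\A_0(M)$ is the main theorem of J. M. Lee \cite{Lee},
and was obtained independently by Y. Kamishima \cite{Kamishima}.  Lee's
starting point is the following result.

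\begin{theorem}[S. Webster \cite{Webster}]\label{websterthm}
Let $M$ be compact, connected, and strictly pseudoconvex, with $\A_0(M)$
noncompact.  Then $M$ is locally equivalent to the sphere.  The equivalence
is global if some closed noncompact one-parameter subgroup has a fixed
point.
\end{theorem}

Lee obtains a one-parameter subgroup from a theorem of Montgomery and
Zippin, and a fixed point from a calculation with the pseudohermitian
connection.  His paper also records an argument of D. Burns for the full
group in dimensions at least 5, and conjectures the next statement.

\begin{theorem}[R. Schoen \cite{Schoen}]\label{schoenthm}
The sphere and the Heisenberg group are the only connected, strictly
pseudoconvex CR manifolds whose automorphism groups do not act properly.
\end{theorem}

This is the CR counterpart of the Ferrand--Obata theorem of conformal
geometry.  Schoen's proof uses the CR Yamabe operator, its Green functions,
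and subelliptic estimates.  C. Frances \cite{Frances} gave a proof by Cartan
connections that covers all parabolic geometries of rank one.  He studies
how an arbitrary divergent sequence in the isotropy group of the model acts
on geodesic segments, finds a flat open subset of $M$, and controls its
complement by a rigidity theorem for embeddings.

For compact $M$, the simplest earlier proof known to me is that of
B. Kloeckner and V. Minerbe \cite{KM}; see \cite{FT} for its conformal
precursor.  It has two separate stages.  Flatness comes from Webster's
singular invariant contact form, which is built from the Chern tensor if
$n>1$ and from Cartan's invariant if $n=1$.  Then the north--south dynamics
of divergent sequences in $PU(n+1,1)$ is used to extend a local equivalence
with the sphere to a global one.

We use none of these results.  Instead, one contraction argument gives both
the local and the global information.

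\begin{bigtheorem}\label{thmb}
If $M$ is a compact, connected, strictly pseudoconvex CR manifold of
dimension $2n+1\ge3$ and $\A(M)$ is noncompact, then the Cartan connection
of $M$ is flat and $M$ is simply connected.
\end{bigtheorem}

The idea is to examine each automorphism at a critical point of its
conformal factor.  There the Cartan connection identifies it with a pure
Heisenberg dilation, so no other kind of divergent sequence has to be
considered.  Dilations shrink every path in the sphere that misses one
point, and a generic path does miss that point.  Hence the automorphisms
shrink generic paths in $M$, however long, and this kills both the curvature
and the fundamental group.  Beyond elementary differential geometry, we need
only the existence of the Cartan connection and the theorem on automorphisms
of a parallelism.  These are the two facts that make $\A(M)$ a Lie group in
the first place, and both are also used in \cite{Lee}.

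Several ingredients are borrowed.  Working at an extremum of the conformal
factor is familiar from blow-up arguments such as Schoen's.  Transferring
dynamics from the model by developing curves, and deducing that the
curvature vanishes where there is contraction, is the method of Frances
\cite{Frances}, to which our proof is closest.  J. Erickson \cite{Erickson}
has drawn global conclusions from shrinking paths, for iterates of an
automorphism with a higher-order fixed point.  The set $K$ of Lemma
\ref{dilationlemma} is the standard reduction defined by a contact form
\cite[Ch.~5]{CS}.  What is added here is the combination of the critical
point with general position (Lemmas \ref{dilationlemma} and
\ref{denselemma}), which replaces both the analysis of divergent sequences
and the extension step.  The critical point requires compactness, so we do
not recover the noncompact case of Theorem \ref{schoenthm}.

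Theorem \ref{thma} follows at once from Theorem \ref{thmb}.  If $\A(M)$ were
noncompact, $M$ would be compact, flat, and simply connected, and therefore
equivalent to the sphere by a classical covering argument (Proposition
\ref{kuiper}).  So $\A(M)$ is compact, as is its closed subgroup $\A_0(M)$.

Section \ref{background} states the standard facts we need and ends with the
covering argument.  Section \ref{contraction} contains the proof of Theorem
\ref{thmb}.

\section{Background}\label{background}

All manifolds and CR structures are smooth.  We first recall the structure
of the automorphism group $G=PU(n+1,1)$ of the sphere; see
\cite[\S4.2.4]{CS} or \cite[\S2]{Frances}.  Write $S^{2n+1}=G/P$, where $P$
is the stabilizer of a point $o$.  The Lie algebra of $G$ has a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,
\]
in which $\g_j$ is the $j$-eigenspace of $\ad E$ for an element $E\in\g_0$.
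Put $\n_\pm=\g_{\pm1}\oplus\g_{\pm2}$, $N_\pm=\exp\n_\pm$, and
$a_t=\exp(tE)$.  The Lie algebra of $P$ is $\p=\g_0\oplus\n_+$.

The group $P$ is connected.  Each $p\in P$ is uniquely a product $u\,a_t\nu$
with $u\in U$, $t\in\R$, and $\nu\in N_+$, where $U\cong U(n)$ is a compact
subgroup whose adjoint action fixes $E$.  The map $\tau(p)=t$ is a
homomorphism.  If $B$ is the Killing form, scaled so that $B(E,E)=1$, then
$d\tau=B(E,\cdot)$ on $\p$, and the $B$-orthogonal space of $\p$ is $\n_+$.

The Heisenberg group $N_-$ acts simply transitively on the complement of one
point $\infty\ne o$ of the sphere.  Thus any $g\in G$ with
$g\cdot o\ne\infty$ factors uniquely and smoothly as $g=hp$, with $h\in N_-$
and $p\in P$.  Fix a Euclidean norm on $\g$ for which the $\g_j$ are
orthogonal.  For $t\ge0$,
\begin{equation}\label{ad}
|\Ad(a_t)\xi|\le e^{-t}|\xi|\quad(\xi\in\n_-),\qquad
|\Ad(a_t)\zeta|\ge|\zeta|\quad(\zeta\in\p).
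\end{equation}

The next theorem is due to Cartan for $n=1$, and to Tanaka \cite{Tanaka} and
Chern--Moser \cite{CM} in general.  For this formulation see \cite{CSch} and
\cite[\S4.2.4]{CS}.

\begin{theorem}\label{cartanthm}
A strictly pseudoconvex CR manifold $M$ of dimension $2n+1\ge3$ carries a
canonical principal $P$-bundle $\pi\colon Y\to M$ and a $\g$-valued $1$-form
$\omega$ on $Y$ with the following properties.
\begin{enumerate}
\item The form $\omega$ is a Cartan connection: each
$\omega_y\colon T_yY\to\g$ is an isomorphism,
$R_p^*\omega=\Ad(p^{-1})\omega$ for $p\in P$, and $\omega$ takes the value
$\zeta$ on the vertical field generated by $\zeta\in\p$.
\item The curvature $\Omega=d\omega+\frac12[\omega,\omega]$ has values in
$\p$.
\item Local CR equivalences lift uniquely to bundle maps preserving the
connections, and every such bundle map covers a local CR equivalence.
\item For the sphere, $Y=G$ and $\omega$ is the Maurer--Cartan form
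$g^{-1}dg$.
\end{enumerate}
\end{theorem}

We call $M$ \emph{flat} if $\Omega=0$.  Write
$\kappa_y(\xi,\eta)=\Omega(\omega_y^{-1}\xi,\omega_y^{-1}\eta)$.  As for any
Cartan connection, $\kappa_y(\xi,\eta)=0$ when either argument lies in $\p$,
and the vanishing of $\kappa_y$ depends only on $\pi(y)$.

Let $M$ be connected.  We use the same letter for an automorphism and its
lift to $Y$.  Since $P$ is connected, $\A(M)$ is exactly the group of
diffeomorphisms of $Y$ preserving the parallelism $\omega$.  By
\cite[Thm.~I.3.2]{Kobayashi}, it is a Lie transformation group, and for each
$c\in Y$,
\begin{equation}\label{orbit}
\phi\mapsto\phi(c)\quad\text{is a closed embedding of $\A(M)$ in $Y$.}
\end{equation}
Compactness refers to this Lie group topology; it implies compactness in
every $C^k$ topology, because the action is smooth.  We give $Y$ the
Riemannian metric $|\omega|^2$, for which $\A(M)$ acts by isometries.

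The \emph{velocity} of a smooth path $\gamma\colon[0,1]\to Y$ will mean the
function $\omega(\gamma')\colon[0,1]\to\g$.  A path is recovered from its
initial point and its velocity by solving an ordinary differential equation.
Consequently, if these data are perturbed slightly, the solution still
exists on $[0,1]$ and stays close to $\gamma$.  If $p$ is a path in $P$,
property (1) gives
\begin{equation}\label{gauge}
\omega\bigl((\gamma p)'\bigr)=\Ad(p^{-1})\,\omega(\gamma')+p^{-1}p'.
\end{equation}
The same formula holds for paths in $G$.

Finally, here is the covering argument, which goes back to N. Kuiper
\cite{Kuiper} in the conformal case.

\begin{proposition}\label{kuiper}
If $M$ is compact, connected, simply connected, and flat, then $M$ is CR
equivalent to $S^{2n+1}$.
\end{proposition}

\begin{proof}
The form $\omega$ extends to a flat principal connection on $Y\times_PG$,
which is trivial because $M$ is simply connected.  Restricting a
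trivialization to $Y$ gives a $P$-equivariant map $Y\to G$ that pulls
$g^{-1}dg$ back to $\omega$.  It covers a local CR equivalence
$M\to S^{2n+1}$.  This is a covering map since $M$ is compact, and a
diffeomorphism since the sphere is simply connected.
\end{proof}

\section{A contraction theorem}\label{contraction}

We prove Theorem \ref{thmb} after three lemmas.  In all of them $M$ is a
connected, strictly pseudoconvex CR manifold of dimension $2n+1\ge3$.  Only
the first assumes that $M$ is compact.

\begin{lemma}\label{dilationlemma}
If $M$ is compact, there is a compact set $K\subset Y$ such that every
$\phi\in\A(M)$ satisfies $\phi(c)=b\,a_t$ for some $b,c\in K$ and $t\in\R$.
\end{lemma}

\begin{proof}
Using a partition of unity on $M$, choose a smooth function $r\colon Y\to\R$
with $r(yp)=r(y)+\tau(p)$.  Define $\nabla r\colon Y\to\g$ by
$dr=B(\nabla r,\omega)$.  Evaluating $dr$ on vertical vectors, and using
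$R_p^*dr=dr$, we find
\[
\nabla r(y)\in E+\n_+,\qquad \nabla r(yp)=\Ad(p^{-1})\nabla r(y).
\]
Let
\[
K=\{y\in Y: r(y)=0,\ \nabla r(y)=E\}.
\]
For $Z_j\in\g_j$ we have $\Ad(\exp(Z_1+Z_2))E=E-Z_1-2Z_2$.  So for each
$y\in Y$ there is a unique $\nu\in N_+$, depending smoothly on $y$, with
$\nabla r(y\nu)=E$.  The points of $K$ in the fiber of $y$ then form the set
$y\nu a_{-r(y)}U$.  Thus $K$ is a principal $U$-bundle over $M$, and is
compact.

Given $\phi$, the function $r\circ\phi-r$ is $P$-invariant, so it descends
to $M$, where it has a critical point.  Choose $c\in K$ over that point.
Then $\phi^*dr=dr$ at $c$, and since $\phi^*\omega=\omega$, this says
$\nabla r(\phi(c))=\nabla r(c)=E$.  With $t=r(\phi(c))$, the point
$b=\phi(c)a_{-t}$ lies in $K$.
\end{proof}

(The choice of $r$ amounts to the choice of a contact form $\theta$, and
$r\circ\phi-r$ is a constant multiple of the logarithm of the conformal
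factor $\phi^*\theta/\theta$.  We will not need this.)

Call a path in $Y$ \emph{admissible} if its velocity has values in $\n_-$.

\begin{lemma}\label{denselemma}
For any $c\in Y$, the endpoints of the admissible paths starting at $c$
project to a dense subset of $M$.
\end{lemma}

\begin{proof}
Given $x\in M$, take a smooth path $\gamma$ in $Y$ from $c$ to the fiber
over $x$.  Let $g$ be its development, that is, the path in $G$ with
$g(0)=1$ and the same velocity as $\gamma$.  For $Z$ in a small ball about
$0$ in $\g$, put $g_Z(s)=\exp(sZ)g(s)$.  The map
$(s,Z)\mapsto g_Z(s)\cdot o$ equals $o$ for $s=0$ and is a submersion in $Z$
for $s>0$.  The preimage of $\infty$ therefore has dimension
$\dim\g-2n<\dim\g$, and its projection to $\g$ has measure zero.  Hence
there are arbitrarily small $Z$ for which $g_Z\cdot o$ misses $\infty$.  For
such a $Z$, write $g_Z=hp$, where $h$ and $p$ are paths in $N_-$ and $P$
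starting at $1$.

When $Z$ is small, the path $\gamma_Z$ in $Y$ that starts at $c$ and has the
velocity of $g_Z$ exists on $[0,1]$, and $\pi(\gamma_Z(1))$ is as close to
$x$ as we wish.  By \eqref{gauge}, the path $\gamma_Zp^{-1}$ has the same
velocity as $g_Zp^{-1}=h$, so it is admissible.  It starts at $c$ and ends
over $\pi(\gamma_Z(1))$.
\end{proof}

\begin{lemma}\label{contractionlemma}
Suppose $\phi_k\in\A(M)$ and $\phi_k(c_k)=b_ka_{t_k}$, where $c_k\to c$ and
$b_k\to b$ in $Y$, and $t_k\to+\infty$.  Then $M$ is flat, and
$\phi_k(x)\to\pi(b)$ for all $x$ in a dense open subset of $M$.
\end{lemma}

\begin{proof}
We may assume $t_k\ge0$.  Define $F_k\colon Y\to Y$ by
$F_k(y)=\phi_k(y)a_{-t_k}$.  This map covers $\phi_k$, sends $c_k$ to $b_k$,
and satisfies
\begin{equation}\label{Fk}
F_k^*\omega=\Ad(a_{t_k})\omega,\qquad F_k^*\Omega=\Ad(a_{t_k})\Omega.
\end{equation}
By \eqref{ad}, it multiplies the length of any admissible path by at most
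$e^{-t_k}$.

Let $y$ be the endpoint of an admissible path starting at $c$.  By Lemma
\ref{denselemma}, it suffices to show that $\kappa_y=0$ and that
$\phi_k\to\pi(b)$ on a neighborhood of $\pi(y)$.  For large $k$, the path
with the same velocity starting at $c_k$ exists, and its endpoint $y_k$
tends to $y$.  Its image under $F_k$ starts at $b_k$ and has length tending
to zero.  Therefore
\[
F_k(y_k)\to b.
\]
For $\xi,\eta\in\n_-$, since $\kappa$ has values in $\p$, \eqref{ad} and
\eqref{Fk} give
\begin{align*}
|\kappa_{y_k}(\xi,\eta)|
&\le|\Ad(a_{t_k})\kappa_{y_k}(\xi,\eta)|\\
&=\bigl|\kappa_{F_k(y_k)}\bigl(\Ad(a_{t_k})\xi,\Ad(a_{t_k})\eta\bigr)\bigr|
\longrightarrow|\kappa_b(0,0)|=0.
\end{align*}
Thus $\kappa_y=0$.

For $z$ near $y$ and small $\xi\in\n_-$, let $e(z,\xi)$ be the endpoint of
the path from $z$ with constant velocity $\xi$.  Since $\g=\n_-\oplus\p$,
the map $\xi\mapsto\pi(e(y,\xi))$ has invertible differential at $0$.  By
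the implicit function theorem, each $x$ in some neighborhood of $\pi(y)$
equals $\pi(e(y_k,\xi_k))$ for all large $k$, with $\xi_k\in\n_-$ and
$|\xi_k|\le1$.  The point $F_k(e(y_k,\xi_k))$ lies over $\phi_k(x)$ and is
within distance $e^{-t_k}$ of $F_k(y_k)$.  Hence $\phi_k(x)\to\pi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Take a sequence $\phi_k\in\A(M)$ with no convergent subsequence, and write
$\phi_k(c_k)=b_ka_{t_k}$ as in Lemma \ref{dilationlemma}.  After passing to
a subsequence, $c_k\to c$, $b_k\to b$, and $t_k\to t\in[-\infty,+\infty]$.
If $t$ were finite, then $\phi_k(c)\to ba_t$ because the $\phi_k$ are
isometries of $Y$, and $\phi_k$ would converge by \eqref{orbit}.  So
$t=\pm\infty$.  Since $\phi_k^{-1}(b_k)=c_ka_{-t_k}$, we may replace
$\phi_k$ by its inverse if necessary and assume $t=+\infty$.

Let $q\colon\widetilde M\to M$ be the universal covering.  The Cartan bundle
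of $\widetilde M$ is $q^*Y$, which covers $Y$.  Lift $c_k$ and $b_k$ to
convergent sequences $\tilde c_k$ and $\tilde b_k$ in $q^*Y$, and let
$\tilde\phi_k\in\A(\widetilde M)$ be the lift of $\phi_k$ taking the base
point of $\tilde c_k$ to that of $\tilde b_k$.  Then
$\tilde\phi_k(\tilde c_k)=\tilde b_ka_{t_k}$, so Lemma
\ref{contractionlemma} applies to $\widetilde M$.  It shows that
$\widetilde M$, and hence $M$, is flat, and that $\tilde\phi_k$ converges to
a constant $x_0$ on a dense open set $V\subset\widetilde M$.

Let $\sigma$ be a deck transformation, and pick $x\in V\cap\sigma^{-1}(V)$.
The points $\tilde\phi_k(x)$ and $\tilde\phi_k(\sigma x)$ both tend to
$x_0$, and both lie over $\phi_k(q(x))$.  Since $q$ is injective near $x_0$,
they coincide for large $k$.  Thus $\sigma x=x$, and $\sigma$ is the
identity.  Therefore $M$ is simply connected.
\end{proof}

\begin{thebibliography}{CSch}

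\bibitem[CSch]{CSch}
A. \v Cap and H. Schichl, \emph{Parabolic geometries and canonical Cartan
connections}, Hokkaido Math. J. \textbf{29} (2000), 453--505.

\bibitem[CS]{CS}
A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and
General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem[CM]{CM}
S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds},
Acta Math. \textbf{133} (1974), 219--271.

\bibitem[E]{Erickson}
J. W. Erickson, \emph{Holonomy of parabolic geometries near isolated
higher-order fixed points}, arXiv:2406.05497.

\bibitem[F]{Frances}
C. Frances, \emph{A Ferrand--Obata theorem for rank one parabolic
geometries}, arXiv:math/0608537; French version in Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{40} (2007), 741--764.

\bibitem[FT]{FT}
C. Frances and C. Tarquini, \emph{Autour du th\'eor\`eme de Ferrand--Obata},
Ann. Global Anal. Geom. \textbf{21} (2002), 51--62.

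\bibitem[Ka]{Kamishima}
Y. Kamishima, \emph{Geometric flows on compact manifolds and global
rigidity}, Topology \textbf{35} (1996), 439--450.

\bibitem[KM]{KM}
B. Kloeckner and V. Minerbe, \emph{Global rigidity in CR geometry: the
Schoen--Webster theorem}, arXiv:0709.2057; Differential Geom. Appl.
\textbf{27} (2009), 399--411.

\bibitem[Ko]{Kobayashi}
S. Kobayashi, \emph{Transformation Groups in Differential Geometry},
Springer, 1972.

\bibitem[Ku]{Kuiper}
N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math.
(2) \textbf{50} (1949), 916--924.

\bibitem[L]{Lee}
J. M. Lee, \emph{CR manifolds with noncompact connected automorphism
groups}, J. Geom. Anal. \textbf{6} (1996), 79--90; arXiv:math/9404201.

\bibitem[S]{Schoen}
R. Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct.
Anal. \textbf{5} (1995), 464--481.

\bibitem[T]{Tanaka}
N. Tanaka, \emph{On non-degenerate real hypersurfaces, graded Lie algebras
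and Cartan connections}, Japan. J. Math. (N.S.) \textbf{2} (1976), 131--190.

\bibitem[W]{Webster}
S. M. Webster, \emph{On the transformation group of a real hypersurface},
Trans. Amer. Math. Soc. \textbf{231} (1977), 179--190.

\end{thebibliography}
\end{document}
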